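\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\def\e{\varepsilon}
\def\A{\mathbb{A}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\one{\mathbf{1}}

\begin{document}

\title[One-sided convergence along polynomials and primes]{One-sided convergence of ergodic averages along polynomials and primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Hal\'asz, Birkhoff averages almost never approach their limit strictly from one side. We show that this fails for the pointwise ergodic theorems of Bourgain and Wierdl, and we determine the size of the failure.
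\begin{itemize}
\item (Biased sets for polynomials) In every non-atomic totally ergodic system, and for every sequence $\e_N\to0$, there is a set $A$ such that for every integer polynomial $P$ of degree at least $2$ with positive leading coefficient, almost every $x$, and all large $N$,
$$\frac1N\sum_{n=1}^N\one_A(T^{P(n)}x)>\mu(A)+\e_N.$$
\item (Biased sets for the primes) In every ergodic system of positive entropy, and for every $\e>0$, there is a set $A$ whose averages along the primes converge to $\mu(A)$ and satisfy, for almost every $x$ and all large $N$,
$$\frac1{\pi(N)}\sum_{p\le N}\one_A(T^px)>\mu(A)+\frac1{\log N(\log\log N)^{2+\e}}.$$
\item (Optimality) With $\e=0$ this is impossible in every system, even on a set of points of positive measure.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

Birkhoff's ergodic theorem says that time averages converge. A classical complement says that they keep meeting or crossing their limit.\footnote{A \emph{system} $(X,\mathcal B,\mu,T)$ is an invertible measure preserving transformation of a standard probability space. We write $Tf=f\circ T$ and $e(t)=e^{2\pi it}$, and $\|t\|$ is the distance from $t$ to $\Z$. The spectral measure of $f$ is $\sigma_f$. The letter $p$ always denotes a prime.}

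\begin{thm}[\cite{H}]\label{halasz}
Let $(X,\mathcal B,\mu,T)$ be ergodic and let $f\in L^1(\mu)$ be real. For almost every $x$, the sequence $\frac1N\sum_{n=1}^Nf(T^nx)-\int f\,d\mu$ is neither eventually positive nor eventually negative.
\end{thm}

Several other results express the same principle:
\begin{itemize}
\item ergodic sums cannot tend to $+\infty$ at a sublinear rate (Kesten \cite{Ke}), and those of a function of mean zero are recurrent (Atkinson \cite{At});
\item Theorem \ref{halasz} holds for the averages over $[-N,N]$ (Cuny and Derriennic \cite{CD});
\item in a totally ergodic system, the Birkhoff averages of a set $A$ with $0<\mu(A)<1$ are almost surely strictly above $\mu(A)$ infinitely often, and strictly below it infinitely often (Mondal, Rosenblatt and Wierdl \cite[Corollary 5.5]{MRW}).
\end{itemize}
In \cite[Question 1.2]{MRW} the problem of fluctuation around the limit is posed for an arbitrary almost everywhere convergent sequence of operators. That paper shows, for several such sequences, that the generic function fluctuates. We consider the problem for
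$$\A_N^Pf=\frac1N\sum_{n=1}^NT^{P(n)}f\quad(P\in\Z[t]),\qquad \P_Nf=\frac1{\pi(N)}\sum_{p\le N}T^pf.$$
By the theorems of Bourgain \cite{B1,B2} and Wierdl \cite{W}, these averages converge almost everywhere when $f\in L^r(\mu)$, $r>1$. In a totally ergodic system the limit is $\int f\,d\mu$. As far as we know, the following case of the problem has not been answered for any nonlinear polynomial, nor for the primes.

\begin{ques}\label{main}
Does Theorem \ref{halasz} hold for $\A_N^P$ and for $\P_N$ in totally ergodic systems? If it does not, how far above their limit can the averages of a bounded function stay?
\end{ques}

\subsection{Bias along polynomials}
For polynomials of degree one the answer is YES, by Theorem \ref{halasz}. In every higher degree it is NO, and the deviation can decay arbitrarily slowly.

\begin{thm}[Existence of biased sets for polynomials]\label{poly}
Let $(X,\mathcal B,\mu,T)$ be non-atomic and totally ergodic, and let $\e_N\to0$ be positive. There is $A\in\mathcal B$ such that for almost every $x$ and every $P\in\Z[t]$ of degree at least $2$ with positive leading coefficient,
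$$\A_N^P\one_A(x)>\mu(A)+\e_N\quad\text{for all large }N.$$
Such sets are dense in the measure algebra.
\end{thm}

\begin{rem}
Taking $\e_N=N^{-1/2}$ gives a bounded $f$ of mean zero with $\sum_{n\le N}f(T^{n^2}x)\to+\infty$ almost everywhere. So the theorems of Kesten and Atkinson fail along the squares as well. For Birkhoff averages, the slow convergence theorems of Krengel \cite{Kr} and Ryzhikov \cite{R} give large deviations for infinitely many $N$, and Theorem \ref{halasz} forbids a one-sided deviation for all large $N$. Polynomials with negative leading coefficient are handled by passing to $T^{-1}$.
\end{rem}

\subsection{Bias along the primes}
For the primes the answer is again NO, but there is a critical size for the deviation.

\begin{thm}[Existence of biased sets for the primes]\label{lower}
Let $(X,\mathcal B,\mu,T)$ be ergodic with positive entropy, and let $\e>0$. There is $A\in\mathcal B$ such that for almost every $x$ we have $\P_N\one_A(x)\to\mu(A)$ and
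$$\P_N\one_A(x)>\mu(A)+\frac1{\log N(\log\log N)^{2+\e}}\quad\text{for all large }N.$$
\end{thm}

\begin{thm}[Nonexistence of a larger bias]\label{upper}
Let $(X,\mathcal B,\mu,T)$ be any system, let $f\in L^\infty(\mu)$ be real, and put $f^*=\lim\P_Nf$. For almost every $x$,
$$\liminf_{N\to\infty}\ \log N(\log\log N)^2\,\bigl(\P_Nf(x)-f^*(x)\bigr)\le0.$$
\end{thm}

Both constructions modify a set on longer and longer orbit segments, so that the stages still to come outweigh the errors of the stages already completed. This scheme was used for correlation sequences by Adams \cite{Ad} and by Adams, Bergelson and Sun \cite{ABS}. In our modification, a segment added to the set is followed immediately by a segment removed from it. The measure of the set decreases slightly. However, polynomial values and primes become sparser as they grow, so an approaching orbit samples the first segment more densely than the second, and this makes up for the loss.

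\subsection{The primes in generic systems}
In Theorem \ref{lower}, positive entropy cannot be replaced by total ergodicity, or even by weak mixing.

\begin{thm}[Generic fluctuation along the primes]\label{generic}
Let $T$ be a generic transformation of a non-atomic space (in the weak topology), or the rotation of the circle by a Baire generic angle. Then every real $f\in L^\infty(\mu)$ is almost everywhere constant on the set
$$\Bigl\{x\colon \P_Nf(x)\ge\int f\,d\mu\text{ for all large }N\Bigr\}.$$
In particular, this set does not have full measure unless $f$ is constant, and it is null if all level sets of $f$ are null.
\end{thm}

The bias in Theorem \ref{lower} comes from the decreasing density of the primes. We leave open what happens when this is compensated by weights.

\begin{ques}
In a totally ergodic system, can $\sum_{p\le N}f(T^px)\log p$ be eventually positive almost everywhere for a bounded $f$ of mean zero?
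\end{ques}

\subsection{Organization of the paper}
Sections \ref{s2} and \ref{s3} contain the constructions for Theorems \ref{poly} and \ref{lower}. Theorem \ref{upper} is proved in Section \ref{s4}. The tools of that section yield Theorem \ref{generic} in Section \ref{s5}.

\section{Existence of biased sets for polynomials}\label{s2}

Replacing $x$ by $T^{P(0)}x$, we may restrict attention to polynomials with $P(0)=0$. Let $P$ be one of them, with degree $d\ge2$ and leading coefficient $b>0$, and write $\A_N=\A_N^P$. For $\xi\in\R/\Z$ put $U_\xi=e(-\xi)T$ and
$$K_N^\xi=\frac1N\int_0^NU_\xi^{\lfloor bt^d\rfloor}\,dt=\sum_{n\ge0}\omega_{N,n}U_\xi^n,\qquad K_N=K_N^0.$$
The weights $\omega_{N,n}$ are non-increasing in $n$, have sum $1$, and are at most $1/N$. Thus $K_N$ is a convex combination of Birkhoff averages, and
\begin{equation}\label{Kbounds}
\bigl\|\sup_N|K_N^\xi f|\bigr\|_2\le2\|f\|_2,\qquad \|K_N^\xi(U_\xi-I)f\|_\infty\le2\|f\|_\infty/N.
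\end{equation}

We use Bourgain's circle method estimates in the following form. Let $\mathcal R_s\subset\R/\Z$ be the set of reduced fractions with denominator in $[2^s,2^{s+1})$. Put $\mathfrak g(a/q)=\frac1q\sum_{n=1}^qe(P(n)a/q)$ and $V_N(\beta)=\int_0^1e(P(Nt)\beta)\,dt$. Let $\zeta$ be a smooth cutoff equal to $1$ on $[-\frac1{10},\frac1{10}]$ and supported in $[-\frac15,\frac15]$. For $\rho>1$ put $Z_\rho=\{\lfloor\rho^j\rfloor\colon j\ge0\}$.

\begin{thm}[{\cite[Sections 4--6]{B2}}]\label{bourgain}
Let
$$L_{N,s}(\theta)=\sum_{\xi\in\mathcal R_s}\mathfrak g(\xi)V_N(\theta-\xi)\zeta(10^s(\theta-\xi)).$$
There is $\kappa>0$ such that $\frac1N\sum_{n\le N}e(P(n)\theta)=\sum_{s\ge0}L_{N,s}(\theta)+O(N^{-\kappa})$ uniformly in $\theta$, and such that the maximal operator of the multipliers $(L_{N,s})_{N\in Z_\rho}$ has norm $O_\rho(2^{-\kappa s})$ on $\ell^2(\Z)$. The constants may depend on $P$.
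\end{thm}

\begin{lem}\label{product}
Let $T$ be totally ergodic. Suppose that $|h|\le1$, $|\psi_i|\le1$ and $\|T\psi_i-\psi_i\|_2\to0$. Then
$$\bigl\|\sup_N|\A_N(h\psi_i)-\A_Nh\cdot K_N\psi_i|\bigr\|_2\to0\quad\text{as }i\to\infty.$$
\end{lem}

\begin{proof}
Fix $\rho>1$ and $\eta>0$. The multiplier of $K_N^\xi$ is $k_N(\theta-\xi)$, where $k_N(\beta)=\sum_n\omega_{N,n}e(n\beta)$. For $|\beta|\le\frac12$ we have $k_N(\beta)-V_N(\beta)\ll N^{d-1}|\beta|$. Both terms are $O((N^d|\beta|)^{-1/d})$, by partial summation and van der Corput's lemma respectively. Splitting at $|\beta|=N^{1/2-d}$ gives $k_N(\beta)-V_N(\beta)\zeta(10^s\beta)\ll_sN^{-1/(2d)}$.

Negative powers of $N$ are summable over $Z_\rho$. So Theorem \ref{bourgain} and Calder\'on's transference principle give a finite set $\Xi\ni0$ of rationals and an $N_1$ such that, for all $f\in L^2(\mu)$,
\begin{equation}\label{finite}
\Bigl\|\sup_{N\in Z_\rho,\,N\ge N_1}\Bigl|\A_Nf-\sum_{\xi\in\Xi}\mathfrak g(\xi)K_N^\xi f\Bigr|\Bigr\|_2\le\eta\|f\|_2.
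\end{equation}

Put $h_0=\int h\,d\mu$, and $h_\xi=0$ for $\xi\ne0$. By total ergodicity and the mean ergodic theorem, for each $\xi\in\Xi$ we can write $h=h_\xi+(U_\xi-I)g+h'$ with $g$ bounded and $\|h'\|_2\le\eta/|\Xi|$. Then
$$h\psi_i=h_\xi\psi_i+(U_\xi-I)(g\psi_i)-(U_\xi g)(T\psi_i-\psi_i)+h'\psi_i.$$
After increasing $N_1$, we obtain from \eqref{Kbounds} and \eqref{finite} that
$$\limsup_i\Bigl\|\sup_{N\in Z_\rho,\,N\ge N_1}|\A_N(h\psi_i)-h_0K_N\psi_i|\Bigr\|_2\le4\eta.$$
This also applies with $\psi_i=1$. Hence $h_0$ may be replaced by $\A_Nh$ at the cost of another $4\eta$.

Replacing an arbitrary $N\ge N_1$ by the next element of $Z_\rho$ changes each of the three averages by $O(\rho-1+1/N_1)$. For each of the finitely many $N<N_1$, the expression in the lemma tends to $0$ in $L^2$. Since $\eta$, $\rho-1$ and $1/N_1$ can be taken arbitrarily small, the lemma follows.
\end{proof}

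The next lemma lowers the measure of a set by a definite amount, while pushing its averages below the new mean by an arbitrarily small amount.

\begin{lem}\label{step}
Let the system be non-atomic and totally ergodic. Let $0<\tau,\delta<\frac14$, $c=\tau^3\delta^2/4$, and $a=\mu(A)\in[\tau,1-\tau]$. Fix $N_0$, $\eta>0$, and finitely many polynomials as above. Then there is $A'$ with $\mu(A\triangle A')<2\delta$ and $|\mu(A')-(a-c)|<\eta$ such that, outside a set of measure $4\delta$ and for each of these polynomials,
\begin{itemize}
\item[(i)] $\A_N\one_{A'}=\A_N\one_A$ for $N\le N_0$;
\item[(ii)] $\A_N\one_{A'}\ge\mu(A')-|\A_N\one_A-a|-\eta$ for all $N$.
\end{itemize}
\end{lem}

\begin{proof}
Take a Rokhlin tower of large height $L$ and measure greater than $1-1/L$. Put
$$u=\lceil a\delta L\rceil,\qquad v=\bigl\lfloor((1-a)u+cL)/a\bigr\rfloor.$$
Let $V$ consist of the top $v$ levels and $U$ of the $u$ levels just below them. Define
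$$A'=(A\cup U)\setminus V,\qquad g=(1-a)\one_U-a\one_V+c.$$
As $L\to\infty$ we have $\mu(U\cup V)\to\delta+c/a<2\delta$. The sets $U$ and $V$ are asymptotically invariant, so by the mean ergodic theorem they are asymptotically independent of $A$. Hence $\mu(A')\to a-c$. Asymptotic invariance also gives (i) outside a set of measure $2\delta$.

We claim that $K_Ng(x)\ge0$ for all $N$ whenever $x$ lies in the tower below $U$. With $\alpha=1/d\le\frac12$, it suffices to show that
$$I(R)=\int_0^Rt^{\alpha-1}g(T^{\lfloor t\rfloor}x)\,dt\ge0\quad\text{for all }R\ge0.$$
Let $s\le L$ be the first time at which the orbit enters $V$. The function $I$ increases on $[0,s]$ and decreases on $[s,s+v]$. By convexity, $t^{\alpha-1}-s^{\alpha-1}\ge\frac12s^{\alpha-2}(s-t)$ for $0<t\le s$. Since $av\le(1-a)u+cL$, we get
\begin{align*}
I(s+v)&\ge(1-a)\int_{s-u}^s(t^{\alpha-1}-s^{\alpha-1})\,dt-cLs^{\alpha-1}\\
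&\ge s^{\alpha-1}\Bigl(\frac{(1-a)u^2}{4L}-cL\Bigr)\ge0.
\end{align*}
From time $s+v$ on, the orbit consists of complete passes through the tower and of points outside it, where $g=c$. On each pass $g$ is first positive and then negative, with total $(1-a)u-av+cL\ge0$. Thus $\int_{s+v}^Rg(T^{\lfloor t\rfloor}x)\,dt\ge0$ for all $R\ge s+v$. Integration by parts against the decreasing weight $t^{\alpha-1}$ gives $I(R)\ge I(s+v)$, which proves the claim.

Finally, apply Lemma \ref{product} to the last two terms of $\one_{A'}=\one_A+(1-\one_A)\one_U-\one_A\one_V$. This gives
$$\A_N\one_{A'}=a-c+K_Ng+(\A_N\one_A-a)(1-K_N\one_{U\cup V})+\mathcal E_N,$$
where $\|\sup_N|\mathcal E_N|\|_2\to0$ as $L\to\infty$. By the claim, (ii) holds outside a set of measure $2\delta$ when $L$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poly}]
Enumerate the polynomials as $P_1,P_2,\dots$. Let $A_1$ be any set with $0<\mu(A_1)<1$, and choose $\tau<\frac14$ with $\mu(A_1)\in[2\tau,1-2\tau]$. Choose a positive decreasing sequence $\delta_k$ with $\sum2\delta_k<\tau$, and put $c_k=\tau^3\delta_k^2/4$.

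Suppose that $A_k$ has been defined, and write $a_k=\mu(A_k)$. By Bourgain's theorem there is $N_k>N_{k-1}$ such that, outside a set of measure $\delta_k$,
$$|\A_N^{P_j}\one_{A_k}-a_k|\le c_{k+1}/8\quad\text{and}\quad\e_N<c_{k+1}/4\qquad(N\ge N_k,\ j\le k).$$
Obtain $A_{k+1}$ from Lemma \ref{step}, applied to $P_1,\dots,P_k$ with $\delta=\delta_k$, $N_0=N_k$ and $\eta=c_{k+1}/8$. Then $a_{k+1}\le a_k-c_k/2$, and all the $a_k$ lie in $[\tau,1-\tau]$. The functions $\one_{A_k}$ converge almost everywhere to some $\one_A$, and $\mu(A\triangle A_1)<\tau$.

By the Borel--Cantelli lemma, almost every $x$ lies in only finitely many of the exceptional sets. Fix such an $x$ and a polynomial $P_j$. Let $k$ be large and $N_k\le N\le N_{k+1}$. Using (i) at the later stages and (ii) at stage $k$,
$$\A_N^{P_j}\one_A(x)=\A_N^{P_j}\one_{A_{k+1}}(x)\ge a_{k+1}-c_{k+1}/4.$$
Since $\mu(A)\le a_{k+1}-c_{k+1}/2$, the right side exceeds $\mu(A)+\e_N$. Density follows because $A_1$ is arbitrary and $\tau$ can be taken arbitrarily small.
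\end{proof}

\section{Existence of biased sets for the primes}\label{s3}

In this section we prove Theorem \ref{lower}.

\subsection{Construction of the set}
Put $L_k=2^{2^k}$, $\delta_k=k^{-1-\e/4}$ and $R_k=k^{\e/4}$. Fix a small $a_*\in(0,\frac12]$ and then a large $k_0$. Let $\xi_k(n)$, for $k\ge k_0$ and $n\in\Z$, be independent $\{0,1\}$-valued variables, with mean $a_*$ if $k=k_0$ and mean $1/L_k$ if $k>k_0$. The vectors $(\xi_k(n))_k$, $n\in\Z$, form an independent process on a countable alphabet, whose entropy is as small as we please. By Sinai's theorem \cite{S}, an ergodic system has every Bernoulli shift of smaller entropy as a factor. So we may assume that $T$ is the shift of this process. Then $\P_N\one_A\to\mu(A)$ almost everywhere for every $A$.

Let $A_{k_0}=\{\xi_{k_0}(0)=1\}$. Suppose that $A_{k-1}$ has been defined and that $a=\mu(A_{k-1})\in[a_*/2,a_*]$. Dropping the index $k$, set
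$$z=\frac{a_*^2\delta^2L}{64R\log L},\qquad u=\lceil a\delta L\rceil,\qquad v=\bigl\lfloor((1-a)u+z)/a\bigr\rfloor.$$
Then $u+v\le2\delta L$. Call $y\in\Z$ a \emph{marker} if $\xi_k(y)=1$ and $\xi_k$ vanishes at the preceding $u+v$ integers. The \emph{blocks} $[y,y+u+v)$ of different markers are disjoint. Let $U$ be the event that $0$ is among the first $u$ places of a block, and $V$ the event that it is among the last $v$ places. Define $A_k=(A_{k-1}\cup U)\setminus V$. By induction, $A_k$ depends only on the $\xi_j(n)$ with $j\le k$ and $-L_k<n\le0$.

With $g=(1-a)\one_U-a\one_V$ we have
\begin{equation}\label{layer}
\one_{A_k}=a+g+(\one_{A_{k-1}}-a)(1-\one_{U\cup V}).
\end{equation}
The last term has mean zero, and markers have density $(1+o(1))/L$. Therefore
$$c_k:=\mu(A_{k-1})-\mu(A_k)=-\int g\,d\mu=(1+o(1))\frac zL\asymp\frac{k^{-2-3\e/4}}{\log L_k}.$$
For large $k_0$ we have $c_k>0$ and $\sum c_k<a_*/2$, so the induction continues. Since $\sum\delta_k<\infty$, the functions $\one_{A_k}$ converge almost everywhere to some $\one_A$. As $c_{k+1}/c_k\to\frac12$,
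\begin{equation}\label{tail}
\mu(A)=\mu(A_{k-1})-(2+o(1))c_k.
\end{equation}

\subsection{End of the proof}
The intervals $[L_k^{3/4},L_k^{3/2}]$ cover all large $N$. Almost surely, the following statements hold for all large $k$ and all $N\in[L^{3/4},L^{3/2}]$.
\begin{enumerate}
\item No block of stage $k$ meets $[0,L^{3/4}]$.
\item For all $t\ge RL$, there are at most $1.1\,t/L$ markers in $[0,t]$.
\item The last term of \eqref{layer}, summed over the points $T^px$ with $p\le N$, is $O(N(\log L)^{-3})$.
\item If $N\ge L(\log L)^8$, then $\sum_{p\le N}g(T^px)=-c_k\pi(N)+O(N(\log L)^{-3})$.
\end{enumerate}
To see this we apply the Borel--Cantelli lemma. Statement (1) fails with probability $O(\delta_k)$. Chernoff's bound at the points $t=1.04^jRL$ shows that (2) fails with probability $O(e^{-cR_k})$, for an absolute $c>0$.

For the other two, consider a sum of $N$ centered variables bounded by $2$, such that those in each residue class modulo $m\le N$ are independent. By Hoeffding's inequality, its modulus exceeds $sN$ with probability at most $2m\exp(-s^2N/(16m))$. Take $s=(\log L)^{-3}$. For (3), condition on $\xi_k$ and use $m=L_{k-1}=L^{1/2}$. For (4), use $m=L$. In both cases the bounds are summable over $N$ and $k$.

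We next show that for all $N$ in the $k$th interval,
\begin{equation}\label{gsum}
\sum_{p\le N}g(T^px)\ge-(1.1+o(1))c_k\pi(N).
\end{equation}
Note that $N(\log L)^{-3}=o(c_k\pi(N))$. By (4) we may assume that $N<L(\log L)^8$. Then $O((\log L)^8)$ blocks meet $[0,N]$. By the prime number theorem with error $O(N(\log N)^{-20})$, we may replace the sum in \eqref{gsum} by $\int_2^Ng(T^{\lfloor t\rfloor}x)\,dt/\log t$.

On a block, $g$ is first positive and then negative. So the contribution of a block, even if it is cut off at $N$, is at least the minimum of $0$ and its full integral. For a block with marker $y$, put $s=y+u$. By convexity of $1/\log t$, the full integral is at least
$$(1-a)\int_{s-u}^s\Bigl(\frac1{\log t}-\frac1{\log s}\Bigr)dt-\frac z{\log s}\ \ge\ \frac1{\log s}\Bigl(\frac{(1-a)u^2}{2s\log s}-z\Bigr).$$
If $y\le RL$, then $s\log s\le4RL\log L$, and this is non-negative by the choice of $z$. If $y>RL$, it is at least $-z/\log L$. Blocks of the second kind occur only when $N>RL$. In that case there are at most $1.1N/L$ of them, and $\pi(N)\sim N/\log L$. This proves \eqref{gsum}.

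By (1) at the later stages, $\P_N\one_A(x)=\P_N\one_{A_k}(x)$ for $N\le L_k^{3/2}=L_{k+1}^{3/4}$. Combining \eqref{layer}, (3), \eqref{gsum} and \eqref{tail}, we obtain
$$\P_N\one_A(x)-\mu(A)\ge(0.9-o(1))c_k\gg\frac1{\log N(\log\log N)^{2+3\e/4}}.$$
Theorem \ref{lower} follows. \qed

\section{Nonexistence of a larger bias for the primes}\label{s4}

Throughout this section $f$ is real and $|f|\le1$. For a weight $u$ put $\A_N[u]f=\frac1N\sum_{n=1}^Nu(n)T^nf$. Let $\vartheta(n)=\log n$ if $n$ is prime and $\vartheta(n)=0$ otherwise, and set
$$\Delta_N=\A_N[\vartheta]f-f^*,\qquad\overline\Delta_N=\frac1N\sum_{n\le N}\Delta_n.$$
Then $\Delta_N=O(1)$, and $\Delta_N\to0$ almost everywhere by partial summation. Partial summation and the prime number theorem also give, uniformly in $x$,
\begin{equation}\label{abel}
\frac{\pi(N)\log N}N\,(\P_Nf-f^*)=\Delta_N+\frac{\overline\Delta_N}{\log N}+O\Bigl(\frac1{(\log N)^2}\Bigr).
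\end{equation}
When an auxiliary transformation $S$ has been specified, we write $B_nh=\frac1n\sum_{j=0}^{n-1}S^jh$ and $\overline h=\lim B_nh$.

We first show that $\Delta_N$ obeys a quantitative form of Theorem \ref{halasz}. This forces any large bias to come from the term $\overline\Delta_N/\log N$, which we then estimate.

\subsection{Periodic approximations}
Let $u(n)=\sum_\xi\widehat u(\xi)e(-n\xi)$ have period $D$, where $\xi$ runs over $\frac1D\Z/\Z$. Put
$$F(u,D)=\frac1D\sum_{|n|<D}\Bigl(1-\frac{|n|}D\Bigr)u(n)T^nf,\qquad\Phi_D(\beta)=\Bigl|\frac1D\sum_{n=1}^De(n\beta)\Bigr|^2.$$
Note that $\Phi_D(\beta)\le\min(1,(D\|\beta\|)^{-2})$ and $\sum_\xi\Phi_D(\theta-\xi)=1$.

\begin{lem}\label{periodic}
The operator $f\mapsto F(u,D)$ has multiplier $\sum_\xi\widehat u(\xi)\Phi_D(\theta-\xi)$, which is bounded by $\max|\widehat u|$. With $S=T^D$ and $N\ge D$,
$$\A_N[u]f=B_{\lfloor N/D\rfloor}F(u,D)+O(D\|u\|_\infty/N).$$
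\end{lem}

\begin{proof}
The first assertion is the formula for the Fej\'er kernel. The second holds because the translates of $(1-|n|/D)^+$ by multiples of $D$ add up to $1$.
\end{proof}

For squarefree $q$ let $\nu_q(n)=\frac q{\varphi(q)}\one_{(n,q)=1}$ and
$$r_q(n)=\prod_{p\mid q}(\nu_p(n)-1)=\frac{(-1)^{\#\{p\mid q\}}}{\varphi(q)}\sum_{a\in(\Z/q\Z)^\times}e(an/q).$$
Then $|r_q|\le1$ and $\nu_q=\sum_{d\mid q}r_d$. All sums of the $r_q$ below run over squarefree $q$.

\begin{lem}\label{moduli}
Let $Y,m\ge2$ be integers and let $\mathcal Q$ be a non-empty set of squarefree integers in $[1,Y]$. Then
$$\Bigl\|\sup_{N\ge Y^{m+4}}\Bigl|\A_N\Bigl[\sum_{q\in\mathcal Q}r_q\Bigr]f\Bigr|\Bigr\|_2\ll\max_{q\in\mathcal Q}\frac1{\varphi(q)}+\Bigl(\frac1m\sum_{q\in\mathcal Q}\frac1{\varphi(q)^2}\Bigr)^{1/2}.$$
\end{lem}

\begin{proof}
List $\mathcal Q$ in order of increasing $\varphi(q)$ and cut the list into groups of $m$ terms, the last possibly shorter. For the $i$th group put $u_i=\sum r_q$, $D_i=Y^2\prod q$, $b_i=\max1/\varphi(q)$ and $F_i=F(u_i,D_i)$. Then $\sum b_i^2\le b_1^2+m^{-1}\sum_{\mathcal Q}\varphi(q)^{-2}$.

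By Jensen's inequality,
$$\|F_i\|_2^2\le b_i^2\int\sum_{\xi\colon\widehat u_i(\xi)\ne0}\Phi_{D_i}(\theta-\xi)\,d\sigma_f(\theta).$$
The frequencies of all the groups are distinct and $Y^{-2}$-separated, and $D_i\ge Y^2$. Hence $\sum b_i^{-2}\|F_i\|_2^2\ll1$. Now apply Lemma \ref{periodic}, the maximal ergodic inequality and the Cauchy--Schwarz inequality. The errors from Lemma \ref{periodic} add up to $O(Y^{m+3}/N)=O(b_1)$.
\end{proof}

From now on $w$ is a large integer, and
$$W=\prod_{p\le w}p\le4^w,\qquad M=\lceil e^{10w}\rceil,\qquad k=\log w,\qquad v=\nu_W\sum_{w<p\le w^2}r_p.$$
Note that $0\le\nu_W\le w$ and $|v|\le w^3$.

\begin{prop}\label{approx}
We have
$$\bigl\|\sup_{N\ge M}|\A_N[\vartheta-\nu_W]f|\bigr\|_2\ll w^{-3/4},\qquad\bigl\|\sup_{N\ge M}|\A_N[\vartheta-\nu_W-v]f|\bigr\|_2\ll w^{-5/4}.$$
\end{prop}

\begin{proof}
Let $\vartheta_Y=\sum_{q\le Y}r_q$ be Heath-Brown's approximant \cite{HB}. For $(\log N)^{20}\le Y\le(\log N)^{40}$ there is the standard estimate
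\begin{equation}\label{vino}
\sup_\theta\Bigl|\sum_{n\le N}(\vartheta(n)-\vartheta_Y(n))e(n\theta)\Bigr|\ll N(\log N)^{-6}.
\end{equation}
We recall the reason. Let $a/q$ be a fraction with $q\le Y$ nearest to $\theta$. The other fractions contribute $O(Y^4)$ to the sum with $\vartheta_Y$. If $|\theta-a/q|\le Y/N$, the contribution of $a/q$ is the main term given for $\vartheta$ by the Siegel--Walfisz theorem, whose error is $O(Ne^{-c\sqrt{\log N}})$ \cite[Lemma 3.1]{V}. Otherwise that contribution is $O(N/Y)$, and Dirichlet's theorem gives a reduced $a'/q'$ with $Y<q'\le N/Y$ and $|\theta-a'/q'|\le q'^{-2}$. Then Vinogradov's bound $O((\log N)^4(Nq'^{-1/2}+N^{4/5}+(Nq')^{1/2}))$ applies to $\vartheta$ \cite[Theorem 3.1]{V}.

Write $u=\nu_W$ or $u=\nu_W+v$ as $\sum_{q\in\mathcal S}r_q$. It suffices to take the suprema over $N=\lceil\exp(i^{1/7})\rceil$, $i\ge1$. Indeed, consecutive values have ratio $1+O((\log N)^{-6})$ and the weights are $O((\log N)^3)$, so this costs $O(w^{-3})$.

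Let $Y_j=w^{2^{j+2}}$ for $j\ge0$, and let $Y(N)$ be the least $Y_j\ge(\log N)^{20}$. Then $Y(N)\le(\log N)^{40}$. By \eqref{vino} and the spectral theorem, replacing $\vartheta$ by $\vartheta_{Y(N)}$ costs $O((\sum_{i\ge w^7}i^{-12/7})^{1/2})=O(w^{-5/2})$. It remains to treat
$$\vartheta_{Y(N)}-u=\sum_{q\le Y_0,\ q\notin\mathcal S}r_q\ -\sum_{q>Y_0,\ q\in\mathcal S}r_q\ +\sum_{j\ge1,\ Y_j\le Y(N)}\ \sum_{Y_{j-1}<q\le Y_j}r_q.$$

We use $\varphi(q)\gg q^{9/10}$. Since $N\ge Y(N)^6$, Lemma \ref{moduli} with $m=2$ bounds the third sum by $O(\sum_jY_{j-1}^{-2/5})=O(w^{-8/5})$. The second sum splits into at most $w^2$ weights of period $W$ or $Wp$, each bounded by $W$ and with Fourier coefficients $O(w^{-18/5})$. By Lemma \ref{periodic} it also contributes $O(w^{-8/5})$.

For the first sum use Lemma \ref{moduli} with $m=\lceil\sqrt w\rceil$. If $u=\nu_W$, every $q\notin\mathcal S$ has a prime factor above $w$, so $\varphi(q)\ge w$ and $\sum\varphi(q)^{-2}\ll w^{-1}$. If $u=\nu_W+v$, every $q\notin\mathcal S$ has a prime factor above $w^2$ or two above $w$, so $\varphi(q)\ge w^2$ and $\sum\varphi(q)^{-2}\ll w^{-2}$. The two bounds follow.
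\end{proof}

\begin{cor}\label{crude}
Let $S=T^W$, $F=F(\nu_W,W)$ and $h=F-\overline F$. Then $|h|\le2$ and $\|\overline F-f^*\|_2\ll w^{-3/4}$. Outside a set of measure $O(w^{-1/2})$,
$$|\Delta_N-B_{\lfloor N/W\rfloor}h|\le\tfrac12w^{-1/2}\quad\text{for all }N\ge M.$$
\end{cor}

\begin{proof}
The function $F$ is a convex combination of translates of $f$. The rest follows from Lemma \ref{periodic}, Proposition \ref{approx} and Chebyshev's inequality.
\end{proof}

\subsection{Limited independence}
Theorem \ref{upper} requires an error well below $1/\log N$. The weight $\nu_W+v$ achieves this for $N$ near $M$, but its period is then much larger than $N$. We will use instead that the residues of an integer of size less than $M$ have a high order of independence.

The first lemma is a version of an estimate of Gopalan, Kane and Meka \cite{GKM}. We prove it through symmetric polynomials, as in \cite{GY}.

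\begin{lem}\label{shapes}
There is $c_0>0$ with the following property. Let $\ell\ge2$ be even, and let $\eta_1,\dots,\eta_n$ be complex random variables, any $\ell$ of which are independent. If $|1+\eta_i|\le1$ and $\sum_i(|\E\eta_i|+\E|\eta_i|^2)\le c_0\ell$, then
$$\Bigl|\E\prod_i(1+\eta_i)-\prod_i(1+\E\eta_i)\Bigr|\le2^{-\ell}.$$
\end{lem}

\begin{proof}
Put $X_1=|\sum\eta_i|$, $X_2=\sum|\eta_i|^2$ and $Q=X_1^2/\ell^2+X_2/\ell$. Write $\prod(1+z\eta_i)=\sum e_jz^j$. This product has modulus at most $\exp(|z|X_1+|z|^2X_2/2)$. Cauchy's estimate on $|z|=Q^{-1/2}$ gives $|e_j|\le e^{2\ell}Q^{j/2}$. Hence, with an absolute constant $C$,
$$\Bigl|\prod(1+\eta_i)-\sum_{j<\ell}e_j\Bigr|\le(CQ)^{\ell/2}.$$
For $Q\le\frac14$ this follows by summing the terms with $j\ge\ell$. For $Q>\frac14$ it follows by bounding the product by $1$ and summing the terms with $j<\ell$.

Both $\sum_{j<\ell}e_j$ and $Q^{\ell/2}$ are sums of functions of at most $\ell$ variables, so their expectations are the same as for independent variables. It therefore suffices to show that $\E(CQ)^{\ell/2}\le2^{-\ell-1}$ in the independent case. Fix $s\ge1$. Since $|\eta_i|\le2$, independence gives $\E e^{sX_1}+\E e^{sX_2}\le5\exp(C_sc_0\ell)$. This is at most $5e^\ell$ if $c_0$ is small in terms of $s$. Consequently $\E Q^{\ell/2}\le5e^\ell(2/s)^{\ell/2}$, which suffices when $s$ is large.
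\end{proof}

Let $\Pr_0$ be the uniform measure on $\prod_{w<p\le w^2}\Z/p\Z$. Let $\Pr_1$ be a probability measure under which the coordinates $\omega_p$ are uniform and any $\ell=2\lfloor\sqrt w\rfloor$ of them are independent. Our next lemma compares these measures on infinitely many inequalities at once. As in the case of one inequality \cite{DGJSV}, the large summands are treated separately.

\begin{lem}\label{invariance}
Let $\phi_N(\omega)=\sum_p\phi_{N,p}(\omega_p)$ be a sequence of functions whose summands are real and have mean zero. Suppose that
\begin{itemize}
\item[(i)] $\sum_p\E\sup_N\phi_{N,p}^2\le1$;
\item[(ii)] for each $0<\e<1$, at most $2\e^{-3}$ of the $\phi_N$ suffice to form an $\e$-net for the sequence in $L^2(\Pr_0)$.
\end{itemize}
Then, for any real numbers $t_N$,
$$\Pr\nolimits_1(\phi_N\ge t_N\text{ for all }N)\le\Pr\nolimits_0(\phi_N\ge t_N-k^{-10}\text{ for all }N)+o(1),$$
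where $o(1)$ depends only on $w$ and tends to $0$ as $w\to\infty$.
\end{lem}

\begin{proof}
Put $\theta=k^{-12}$. Call a pair $(p,r)$ \emph{large} if $\sup_N|\phi_{N,p}(r)|>\theta$, and let $\Lambda(\omega)$ be the set of large pairs of the form $(p,\omega_p)$. By (i), $\E|\Lambda|\le\theta^{-2}$. So $|\Lambda|\le\theta^{-3}$ with probability $1-o(1)$ under either measure.

Let $\psi_{N,p}$ be obtained from $\phi_{N,p}$ by setting it to zero on the large residues and then subtracting the mean. Put $\psi_N=\sum_p\psi_{N,p}$. Then $\phi_N=b_N(\Lambda)+\psi_N$ for some functions $b_N$, and
$$|\psi_{N,p}|\le2\theta,\qquad\|\psi_N\|_2\le1,\qquad\|\psi_N-\psi_{N'}\|_2\le\|\phi_N-\phi_{N'}\|_2.$$

\emph{Reduction to few coordinates.} Let $\Psi=(\Psi_1,\dots,\Psi_J)$, with $J\le2\theta^{-3}$, list a $\theta$-net of the $\psi_N$. Take also a $w^{-3}$-net with at most $2w^9$ elements. By the Cauchy--Schwarz inequality, $\|\psi_N-\psi_{N'}\|_\infty\le w^2\|\psi_N-\psi_{N'}\|_2$. So the second net is a $w^{-1}$-net in the supremum norm.

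Each of its elements differs from some $\Psi_j$ by a sum of centered terms bounded by $4\theta$, of total variance at most $\theta^2$. Let $s=2\lceil k\rceil\le\ell$. By Bernstein's inequality this difference has $L^s$ norm $O(k\theta)$ under $\Pr_0$, and its $L^s$ norm under $\Pr_1$ is the same. Markov's inequality and a union bound give indices $j(N)$ such that, with probability $1-o(1)$ under either measure,
\begin{equation}\label{net}
\sup_N|\psi_N-\Psi_{j(N)}|\ll k\theta=k^{-11}.
\end{equation}

\emph{Comparison of the laws.} Let $Z\in\R^J$ be independent of $\omega$, with independent coordinates having characteristic function $(1-|\tau|/k^{50})^+$. Each coordinate exceeds $k^{-11}$ in modulus with probability $O(k^{-39})$. Hence $\|Z\|_\infty\le k^{-11}$ with probability $1-o(1)$.

Fix a possible value $\Lambda_0$ of $\Lambda$ with $|\Lambda_0|\le\theta^{-3}$, and fix $\tau\in[-k^{50},k^{50}]^J$. Let $\Psi^{(p)}$ be the summand of $\Psi$ depending on $\omega_p$. Then
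$$\one_{\Lambda=\Lambda_0}\,e^{i\langle\tau,\Psi\rangle}=\prod_p(1+\eta_p),\qquad1+\eta_p=\chi_p(\omega_p)\,e^{i\langle\tau,\Psi^{(p)}\rangle}.$$
Here $\chi_p$ is the indicator of $r$ if $(p,r)\in\Lambda_0$, and otherwise the indicator of the residues that are not large. Since $\Psi^{(p)}$ is centered,
$$\sum_p(|\E\eta_p|+\E|\eta_p|^2)\ll|\Lambda_0|+\E|\Lambda|+\E\langle\tau,\Psi\rangle^2\le k^{O(1)}.$$
By Lemma \ref{shapes}, the expectations of the product under $\Pr_0$ and $\Pr_1$ differ by at most $2^{-\ell}$. By Fourier inversion, the two densities of $\Psi+Z$ on the event $\Lambda=\Lambda_0$ differ pointwise by at most $k^{50J}2^{-\ell}$.

There are at most $\exp(k^{O(1)})$ choices of $\Lambda_0$. By Chebyshev's inequality, $\Psi+Z$ lies with probability $1-o(1)$ in $[-w,w]^J$, whose volume is at most $\exp(k^{O(1)})$. Since $\ell\asymp e^{k/2}$, the two laws of $(\Lambda,\Psi+Z)$ are at total variation distance $o(1)$. Apply this to the event
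$$b_N(\Lambda)+(\Psi+Z)_{j(N)}\ge t_N-\tfrac12k^{-10}\quad\text{for all }N,$$
and use \eqref{net} and the bound on $Z$ under each measure.
\end{proof}

\subsection{A quantitative form of Hal\'asz's theorem}

\begin{lem}\label{chain}
Let $S$ preserve a probability measure $\mu$, and let $h$ be bounded and real with $\overline h=0$. Let $\gamma\ge0$, and suppose that $B_nh\ge-\gamma$ on a set $E$ for all $n\ge m$. Then for all $n\ge m$ and $\lambda>0$,
$$\mu(\{B_nh\ge\lambda\}\cap S^{-n}E)\le2\gamma/\lambda.$$
\end{lem}

\begin{proof}
Let $d(x)$ be the frequency with which the orbit of $x$ visits the set in question, and suppose that $d(x)>0$. Choose visiting times $t_1<t_2<\cdots$ greedily, subject to $t_{i+1}\ge t_i+2n$. There are at most $2ni$ visits before $t_{i+1}$. The sum of $h+\gamma$ along the orbit is at least $\lambda n$ over $[t_i,t_i+n)$, and is non-negative over $[t_i+n,t_{i+1})$. Its averages tend to $\gamma$, so $\lambda d(x)/2\le\gamma$ almost everywhere. Now integrate.
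\end{proof}

\begin{prop}\label{key}
Let $\beta>0$ and $K=\lceil4/\beta\rceil$, and let $w$ be large in terms of $\beta$. Let $\gamma,\lambda>0$. Suppose that on a set of measure at least $\beta$ we have $\Delta_N\ge\lambda$ for $M\le N\le KM$ and $\Delta_N\ge-\gamma$ for $N>KM$. Then
$$\lambda\le3K^2\Bigl(\gamma+\frac1{wk^8}\Bigr).$$
\end{prop}

\begin{proof}
Let $t_N$, $N\ge M$, denote the assumed lower bounds. Put $D=\prod_{p\le w^2}p$. On $X\times\Z/D\Z$, with the product of $\mu$ and the uniform measure, consider $S(x,\omega)=(Tx,\omega+1)$ and
$$g(x,\omega)=f(Tx)\,(\nu_W+v)(\omega+1),\qquad Z_N=B_Ng-\overline g.$$
Since $B_Ng(x,0)=\A_N[\nu_W+v]f(x)$, Proposition \ref{approx} gives
\begin{equation}\label{slice}
\bigl\|\sup_{N\ge M}|\Delta_N-Z_N(\cdot,0)|\bigr\|_2\ll w^{-5/4}.
\end{equation}
We transfer the hypothesis from $\omega=0$ to a uniformly distributed $\omega$ in two steps.

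\emph{Short shifts.} Let $H=\lceil e^{2w}\rceil$. Let $y$ be a random integer, independent of $x$, which takes the value $n$ with probability $H^{-1}(\sin(\pi n/H)/(\pi n/H))^2$. Then $\E e(y\theta)=(1-H\|\theta\|)^+$, so $y$ is exactly uniform modulo every integer up to $H$. Since $Ww^{2\ell}\le H$, the residues of $y$ modulo the primes in $(w,w^2]$, conditioned on $y\bmod W$, have a law of the type $\Pr_1$.

With probability $1-o(1)$ we have $|y|\le H^2$. In that case $Z_N(x,y)=Z_N(T^{-y}x,0)+O(e^{-w})$ for $N\ge M$, because $(x,y)=S^y(T^{-y}x,0)$. By \eqref{slice}, with probability at least $\beta-o(1)$,
\begin{equation}\label{short}
Z_N(x,y)\ge t_N-w^{-9/8}\quad\text{for all }N\ge M.
\end{equation}

\emph{All shifts.} Write $g=g_0+\sum_pg_p$, according to $\nu_W+v=\nu_W+\sum_p\nu_Wr_p$. Put $\omega_0=\omega\bmod W$ and $Z_{N,p}=B_NB_Hg_p-\overline g_p$. For $N\ge M$,
$$Z_N=(B_Ng_0-\overline g_0)+\sum_pZ_{N,p}+O(e^{-w}).$$
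The first term depends only on $(x,\omega_0)$. The functions $B_Hg_p$ and $Z_{N,p}$ depend only on $(x,\omega_0,\omega_p)$ and have mean zero in $\omega_p$. The frequencies of $v$ are $1/H$-separated and $|\widehat v|\le1/w$. By Parseval's identity in $\omega$,
$$\sum_p\|B_Hg_p\|_2^2=\Bigl\|\sum_pB_Hg_p\Bigr\|_2^2=\int\sum_\xi|\widehat v(\xi)|^2\Phi_H(\theta-\xi)\,d\sigma_f(\theta)\ll w^{-2}.$$

We apply the maximal ergodic inequality to each $B_Hg_p$. To their sum we apply the variational inequality \cite{B2,JKRW}, which states that $\|\mathcal V(B_Nh)\|_2\ll\|h\|_2$ for every $h\in L^2$, where
$$\mathcal V(a_N)=\sup_{N_1<N_2<\cdots}\Bigl(\sum_i|a_{N_{i+1}}-a_{N_i}|^3\Bigr)^{1/3}.$$
It follows that, for $(x,\omega_0)$ outside a set of measure $O(k^{-2})$, the functions $\phi_N=(w/k)\sum_pZ_{N,p}$ satisfy hypothesis (i) of Lemma \ref{invariance} and $\|\mathcal V(\phi_N)\|_{L^2(\Pr_0)}\le1$. By Minkowski's inequality, $\sum_i\|\phi_{N_{i+1}}-\phi_{N_i}\|_2^3\le1$ for every increasing sequence $(N_i)$. Choosing a net greedily in increasing order of $N$ then gives hypothesis (ii).

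Apply Lemma \ref{invariance} to \eqref{short} for each such $(x,\omega_0)$ and integrate. With $\gamma'=1/(wk^8)$, we find that
$$E=\{(x,\omega)\colon Z_N(x,\omega)\ge t_N-\gamma'\text{ for all }N\ge M\}$$
has measure at least $\beta/2$.

The measures of the sets $S^{-jM}E$, $0\le j\le K$, add up to at least $2$. So two of them meet in measure at least $K^{-2}$. Thus $E\cap S^{-n}E$ has measure at least $K^{-2}$ for some $n\in[M,KM]$. We may assume that $\lambda>\gamma'$. Lemma \ref{chain}, applied to $g-\overline g$, gives $\lambda-\gamma'\le2K^2(\gamma+\gamma')$.
\end{proof}

\subsection{Proof of Theorem \ref{upper}}
Suppose that the theorem fails. By \eqref{abel}, there are $c,C>0$, a set $E$ of measure $\beta>0$ and an $N_0$ such that on $E$, for all $N\ge N_0$,
\begin{equation}\label{assume}
\Delta_N\ge\frac c{\log N(\log\log N)^2}-\frac{\overline\Delta_N}{\log N}\ge-\frac C{\log N}.
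\end{equation}
Fix a small $\kappa>0$ and then a large $w_0$. Let $W_0$, $M_0$, $S=T^{W_0}$ and $h$ be as in Corollary \ref{crude} for the parameter $w_0$, and put $\gamma_0=w_0^{-1/2}$. Let $E_1$ be the part of $E$ on which the approximation in that corollary holds. On $E_1$ we have $B_nh\ge-\gamma_0$ for all $n\ge M_0$.

We use the filling scheme, as in \cite{H,CD}. Put
$$G=\sup_{n\ge0}\Bigl(-\sum_{j<n}S^j(h+\gamma_0)\Bigr).$$
This function is non-negative and finite almost everywhere, and $G\le2M_0$ on $E_1$. From $G=(SG-h-\gamma_0)^+$ we obtain
$$h+\gamma_0=SG-G+r,\qquad r\ge0,\qquad|SG-G|\le3.$$
A bounded coboundary has integral zero, so $\int r\,d\mu=\gamma_0$. By the maximal ergodic theorem, outside a set of measure $\sqrt{\gamma_0}$,
\begin{equation}\label{fill}
B_nh(x)\le G(S^nx)/n+\sqrt{\gamma_0}\quad\text{for all }n\ge1.
\end{equation}

Next we choose a range of values that $G$ rarely takes. Let $w_1=w_0^2$, $k_i=\log w_i$ and $w_{i+1}=\lceil w_ik_i^4\rceil$. The sets $\{\exp(w_i)<G\le\exp(w_ik_i^4)\}$, $i\ge1$, are disjoint. Since $k_{i+1}-k_i\le5\log k_i$,
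$$\sum_{i\ge1,\ k_i\le w_0^{1/20}}\frac1{k_i}\ge\int_{2\log w_0}^{w_0^{1/20}}\frac{dt}{5t\log t},$$
and this tends to infinity with $w_0$. Hence there is $w\ge w_0^2$, with $k=\log w\le w_0^{1/20}$, such that
$$U=\{e^w<G\le\exp(wk^4)\}\quad\text{has}\quad\mu(U)\le\kappa/k.$$
Put $\delta=4\kappa/(\beta k)$. By the maximal ergodic theorem again, there is $E_2\subseteq E_1$ of measure at least $\beta/2$ on which \eqref{fill} holds and
\begin{equation}\label{rare}
\sum_{j=1}^n\one_U(S^jx)\le\delta n\quad\text{for all }n\ge1.
\end{equation}

Let $x\in E_2$ and $n\le\exp(wk^3)$. Then $G(x)<e^w$, and $G(S^jx)\le\exp(wk^4)$ for $0\le j\le n$. Suppose that $b=G(S^nx)>2e^w$. Since $G$ changes by at most $3$ at each step, all the integers $j\in[n-b/6,n]$ are positive and satisfy $S^jx\in U$. By \eqref{rare}, $b\le6\delta n$. So in all cases \eqref{fill} gives
$$B_nh(x)\le6\delta\,\one_U(S^nx)+2e^w/n+\sqrt{\gamma_0}.$$
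We now average this inequality and use \eqref{rare} a second time. This is where the exponent $2$ arises. Let $M=\lceil e^{10w}\rceil$ and $M\le N\le\exp(wk^3)$. The terms $\Delta_{N'}$ with $N'\le e^{5w}$ contribute $O(e^{-5w})$ to $\overline\Delta_N$. To the others we apply Corollary \ref{crude}, noting that each value $n=\lfloor N'/W_0\rfloor$ occurs at most $W_0$ times. As $\sqrt{\gamma_0}\le k^{-5}$, we obtain
$$\overline\Delta_N(x)\le6\delta^2+O(k^{-5})\le7\delta^2.$$

Put $\gamma=\delta^2/w$ and $K=\lceil8/\beta\rceil$. Use the first inequality in \eqref{assume} for $N\le\exp(wk^3)$, and the second for larger $N$. It follows that on $E_2$,
$$\Delta_N\ge-\gamma\quad(N\ge M),\qquad\Delta_N\ge\frac c{11wk^2}-\gamma\quad(M\le N\le KM).$$
Proposition \ref{key} now gives
$$\frac c{11}\le4K^2(\delta^2k^2+k^{-6})=4K^2\Bigl(\frac{16\kappa^2}{\beta^2}+k^{-6}\Bigr).$$
This is false if $\kappa$ is small in terms of $c$ and $\beta$, and $w_0$ is large. \qed

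\section{Fluctuation along the primes for generic transformations}\label{s5}

We say that $T$ has \emph{property (R)} if there is a sequence of primes $q\to\infty$ along which
$$\sigma_f\{\theta\colon\|q\theta\|>\exp(-e^q)\}\to0\quad\text{for every }f\in L^2(\mu).$$

\begin{lem}\label{residual}
The generic transformation and the generic rotation are totally ergodic and have property (R).
\end{lem}

\begin{proof}
Let $(f_i)$ be dense in $L^2(\mu)$. Let $O_n$ be the set of $T$ such that, for some prime $q\ge n$, we have $\|T^qf_i-f_i\|_2<\exp(-e^q)/n$ for all $i\le n$. This set is open. It contains all transformations of prime period $q\ge n$, so it is dense by Rokhlin's lemma. Every $T\in\bigcap O_n$ has property (R), by Chebyshev's inequality and the density of $(f_i)$.

A rotation by $\alpha$ has property (R) if $\|q\alpha\|<\exp(-2e^q)$ for infinitely many primes $q$, and such $\alpha$ form a dense $G_\delta$ set. In both settings ergodicity is generic. Finally, (R) excludes roots of unity other than $1$ as eigenvalues.
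\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
Let $T$ be as in Lemma \ref{residual}, let $|f|\le1$, and let $E$ be the set in the theorem. All limits are taken along the primes $q$ of property (R). Put $w=q^4$, so that $q\mid W$ and $MW\exp(-e^q)\to0$. Let $S$, $F$ and $h$ be as in Corollary \ref{crude}.

By \eqref{abel} and that corollary, there are sets $E_q\subseteq E$ with $\mu(E\setminus E_q)\to0$ on which $B_nh\ge-q^{-2}$ for all $n\ge M$. Property (R) gives $\mu(E\triangle S^{-M}E)\to0$. Lemma \ref{chain}, with $\lambda=q^{-3/2}$, then shows that $qB_Mh\to0$ in measure on $E$. Since $\|\overline F-\int f\,d\mu\|_2\ll q^{-3}$, the functions
$$Y_q=(q-1)\Bigl(B_MF-\int f\,d\mu\Bigr)$$
also tend to $0$ in measure on $E$.

Fix $r\ge1$. Choose $s\in[1,W]$ with $s\equiv r\pmod q$ and $s\equiv0\pmod{W/q}$. By (R), $T^s\to T^r$ strongly. Hence
\begin{equation}\label{inmeasure}
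T^sY_q-Y_q\to0\quad\text{in measure on }E\cap T^{-r}E.
\end{equation}

Let $u(n)=(q-1)(\nu_W(n-s)-\nu_W(n))$. Two applications of Lemma \ref{periodic} give, uniformly in $x$,
$$T^sY_q-Y_q=\A_{MW}[u]f+o(1)=B_MF(u,W)+o(1).$$
We have $\widehat u(\xi)=(q-1)(e(s\xi)-1)\widehat{\nu_W}(\xi)$. This vanishes unless $q$ divides the denominator of $\xi$, so $|\widehat u|\le2$. Also $\widehat u(a/q)=1-e(ra/q)$ for every $a$.

It follows that the multiplier of $f\mapsto B_MF(u,W)$ is a trigonometric polynomial of degree at most $MW$, bounded by $2$, which agrees with $1-e(r\theta)$ at the points $a/q$. By Bernstein's inequality for the derivative, it is uniformly within $o(1)$ of $1-e(r\theta)$ on the set $\|q\theta\|\le\exp(-e^q)$. By (R), $T^sY_q-Y_q\to f-T^rf$ in $L^2(\mu)$.

Comparing with \eqref{inmeasure}, we get $f=T^rf$ almost everywhere on $E\cap T^{-r}E$, for every $r\ge1$. Suppose that $E\cap\{f<t\}$ and $E\cap\{f>t\}$ both had positive measure for some $t$. By ergodicity, some $T^r$ would carry a subset of the first, of positive measure, into the second, which is impossible. So $f$ is almost everywhere constant on $E$.
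\end{proof}

\end{document}
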